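# $Q$-balls, linear stability and the extent of flat rotation curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long a flat rotation curve can a stable $Q$-ball support? Pombo, Pizzuti and di Giacomo recently fitted spinning $Q$-balls to disk galaxies for two choices of self-interaction. We treat all non-negative potentials, all frequencies and all winding numbers $m$ at once, for nodeless solutions. We first derive the weak gravitational field of a $Q$-ball, whose source is $4\omega^2\phi^2-2U$ and not the energy density used in those fits. We then prove that linear stability limits the extent of a flat curve, whatever the potential. For a spinning $Q$-ball the depth of the gravitational well is at most $(25+5\ln c_m)\,v_{\max}^2$, where $c_m=1+\sqrt{1+4m^2}$. For a spherical one, the circular speed can stay constant to 10% only over a factor smaller than 25 in radius, or smaller than 12 if the binding is weak. Stability cannot be dropped: without it, $Q$-balls reproduce the curve of any decreasing halo density to any accuracy.

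## 1 Introduction

The rotation curves (RCs) of disk galaxies stay nearly flat well beyond the luminous matter [1], and stacked weak lensing suggests that they remain so for hundreds of kpc [2]. One proposal is that the dark halo is a single soliton of an ultra-light field. Rotating boson stars have been studied in this role [3].

Pombo, Pizzuti and di Giacomo [4] asked whether a stable $Q$-ball [5,6], which is bound by self-interaction rather than gravity, can do the same. They computed solutions with $m=0,1$ for a sextic and an axion-like potential and fitted 116 SPARC galaxies. Many fits were acceptable, although the Navarro–Frenk–White profile was preferred in 84 cases. Since the potential is a free function, such a study cannot tell whether another choice would do much better.

The closest general results that we know address other questions. Diez-Tejedor and Gonzalez-Morales [7] excluded stable static scalar halos without a Noether charge, which leaves $Q$-balls open. Deng et al. [8] used numerics and a variational ansatz to show that spherical ground states, for a broad family of potentials, miss the observed relation between core density and core radius. That is a statement about a population of galaxies. We know of no earlier restriction on the shape of a single $Q$-ball RC that holds for every potential.

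In this paper we obtain such restrictions in the setting of [4].

- Theorem 1 bounds the depth of the well, and the length of any plateau near the peak speed, for every winding number.
- Theorem 2 gives a much smaller bound on the plateau for $m=0$.
- Theorem 3 shows that no such bounds hold without stability.

We also correct the gravitational source used in [4]. With the correct source, a stable spinning $Q$-ball in either of the two potentials of [4] pushes matter outwards near its centre whenever $\omega\ge\mu/\sqrt2$.

The method is to test stability with multiples of derivatives of the solution, so that the potential cancels. This device is due, for radial solutions that are stable without a constraint, to Cabré and Capella [9] and Villegas [10]. Splitting a derivative into its positive and negative parts goes back at least to Gurtin and Matano [11], and angular derivatives are used similarly in [12]. What is new here is the use of the charge constraint to control the mass distribution, the treatment of the centrifugal term, and the resulting bounds on RCs.

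We set $\hbar=c=1$ and use spherical coordinates $(r,\theta,\varphi)$ and cylindrical coordinates $(R,z,\varphi)$. Integrals with no measure shown are over $\mathbb R^3$. Section 2 defines the model and Section 3 the stability test. Section 4 derives the shape of stable solutions, and Section 5 their gravitational field. Section 6 contains the theorems, and Section 7 concludes.

## 2 $Q$-balls model

The Lagrangian and the ansatz are

$$
\mathcal L=|\partial_t\Phi|^2-|\nabla\Phi|^2-U(|\Phi|),\qquad \Phi=\phi(R,z)\,e^{i(m\varphi-\omega t)},
$$

with $m\ge0$ an integer. As in [4], the field is solved in flat space and its gravity is computed afterwards.

### 2.1 Admissible potentials

We call $U$ *admissible* if it is a smooth non-negative function of $\phi^2$ with $U=\mu^2\phi^2+O(\phi^4)$ and $\mu>0$. It may have any number of minima. Both potentials of [4] are admissible:

$$
U_P=\phi^2-1.8\,\phi^4+\phi^6\quad(\mu=1),\qquad
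U_A=\frac{2\mu^2\alpha^2}{B}\left[1-\sqrt{1-4B\sin^2\frac{\phi}{2\alpha}}\right]\quad(B=0.22).
$$

### 2.2 Equations of motion

The amplitude satisfies

$$
-\Delta\phi+\frac{m^2}{R^2}\phi+f(\phi)=0,\qquad f(\phi)=\tfrac12U'(\phi)-\omega^2\phi. \tag{2.1}
$$

By a *$Q$-ball* we mean a smooth solution $\Phi$ with admissible $U$ and $0<\omega<\mu$, decaying exponentially together with its derivatives, such that $\phi$ is even in $z$ and positive off the axis. These are the fundamental even-parity solutions considered in [4]. For $m=0$, such a solution is radial and $\phi'(r)<0$ for $r>0$, by the theorem of Gidas, Ni and Nirenberg [13].

The energy density and stresses are

$$
\varepsilon=\omega^2\phi^2+|\nabla\Phi|^2+U,\qquad
T_{ij}=2\,\mathrm{Re}\,(\partial_i\Phi^*\partial_j\Phi)+\delta_{ij}\mathcal L, \tag{2.2}
$$

where $\mathcal L=\omega^2\phi^2-|\nabla\Phi|^2-U$ and $\partial_jT_{ij}=0$.

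## 3 Linear stability

Replace $\phi$ by $\phi+\eta+i\zeta$, with $\eta,\zeta$ real and independent of $\varphi$. To first order,

$$
\ddot\eta+2\omega\dot\zeta+L\eta=0,\qquad \ddot\zeta-2\omega\dot\eta+L_0\zeta=0,
$$

where

$$
L=-\Delta+\frac{m^2}{R^2}+f'(\phi),\qquad L_0=-\Delta+\frac{m^2}{R^2}+\frac{f(\phi)}{\phi}.
$$

We call the $Q$-ball *stable* if this system has no finite-energy solution proportional to $e^{\gamma t}$ with $\gamma>0$. This is weaker than full linear stability, so our bounds also apply under that assumption. Write $\mathcal E[\eta]$ for the quadratic form of $L$.

The following criterion is classical [14,15]. We include a proof that covers all $m$.

**Lemma 1.** *For a stable $Q$-ball, $\mathcal E[\eta]\ge0$ whenever $\int\phi\,\eta=0$.*

*Proof.* Since $L_0\phi=0$ and $\phi>0$, the form of $L_0$ equals $\int\phi^2|\nabla(\zeta/\phi)|^2$. Hence $L_0\ge0$, with kernel spanned by $\phi$. Eliminating $\zeta$, a growing mode exists if

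$$
\mathcal H_\gamma=L+\gamma^2+4\omega^2\gamma^2(\gamma^2+L_0)^{-1}
$$

has a kernel. As $\gamma\to0$, the operator $\gamma^2(\gamma^2+L_0)^{-1}$ tends strongly to the projection on $\phi$.

Suppose that $\mathcal E[\eta]<0$ and $\int\phi\eta=0$. Then the bottom of the spectrum of $\mathcal H_\gamma$ is negative for small $\gamma$. It is positive for large $\gamma$ and continuous, so it vanishes at some $\gamma>0$. Since $\mathcal H_\gamma\ge L$, the essential spectrum lies in $[\mu^2-\omega^2,\infty)$. Zero is therefore an eigenvalue, contradicting stability. ∎

We now construct test functions. Let $\phi_\theta=z\phi_R-R\phi_z$. Differentiating (2.1) gives $L\phi_z=0$ and

$$
\Big(L+\frac1{R^2}\Big)\phi_R=\frac{2m^2\phi}{R^3},\qquad
\Big(L+\frac1{R^2}\Big)\phi_\theta=\frac{2m^2z\phi}{R^3}. \tag{3.1}
$$

Suppose that $(L+R^{-2})y=g$, and put $y^\pm=\max(\pm y,0)$. Let $h(R)$ be Lipschitz with compact support in $(0,\infty)$. Multiplying by $h^2y^\pm$ and integrating by parts,

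$$
\mathcal E[hy^\pm]=\int\Big[\Big(h'^2-\frac{h^2}{R^2}\Big)(y^\pm)^2\pm h^2y^\pm g\Big]. \tag{3.2}
$$

The potential does not appear on the right.

On the axis $\phi_R\ge0$, because it vanishes there for $m=0$, while for $m\ge1$ the non-negative function $\phi$ vanishes there. Hence

$$
\phi_R^-=O(Re^{-cr}),\qquad \phi_\theta^-=O(Re^{-cr})\ \ (z>0), \tag{3.3}
$$

for some $c>0$. Below, $\chi_\delta(R)$ denotes a cutoff that equals 1 on $[\delta,1/\delta]$, is supported in $[\delta/2,2/\delta]$, and has $R|\chi_\delta'|$ bounded uniformly in $\delta$.

## 4 Stable $Q$-ball solutions

### 4.1 Oblateness

**Lemma 2.** *In a stable $Q$-ball, $\phi$ is non-decreasing from the poles to the equator on every sphere $r=\mathrm{const}$.*

*Proof.* The function $\phi_\theta$ vanishes on $z=0$, so (3.2) holds for it on the half-space $z>0$. Let $\eta$ be the odd extension in $z$ of $\chi_\delta\phi_\theta^-$. Then $\int\phi\eta=0$, and Lemma 1 with (3.1) and (3.2) gives

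$$
\int_{z>0}\frac{\chi_\delta^2(\phi_\theta^-)^2}{R^2}\le\int_{z>0}\chi_\delta'^2(\phi_\theta^-)^2 .
$$

By (3.3) the right side tends to zero with $\delta$. Thus $\phi_\theta\ge0$ for $z>0$. ∎

Define the column density and two of its moments:

$$
\Sigma(R)=\int\phi^2dz,\qquad I=\int_0^\infty\Sigma\,dR,\qquad S=\int_0^\infty\Sigma\,R\,dR .
$$

On each sphere, $\phi^2$ and $1/\sin\theta$ are oppositely ordered, and $1/\sin\theta$ has mean $\pi/2$. Chebyshev's integral inequality gives $2\pi I=\int\phi^2/R\le\frac\pi2\int\phi^2/r$, that is,

$$
d:=\int\frac{\phi^2}{r}\ \ge\ 4I. \tag{4.1}
$$

### 4.2 Radial distribution

The ratio $I^2/S$ is a mean column density. The next result says that the peak cannot exceed it by more than a fixed factor.

**Proposition 1.** *Every stable $Q$-ball satisfies*

$$
\Sigma_{\max}\,S\le\frac{200}{9}\,c_m^2\,I^2,\qquad c_m=1+\sqrt{1+4m^2}. \tag{4.2}
$$

For comparison, an isothermal profile $\Sigma\propto1/R$ between a core radius $a$ and an edge $b$ has $\Sigma_{\max}S/I^2\sim(b/a)/\ln^2(b/a)$, which is unbounded.

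*Proof.* Put

$$
W_\pm(R)=\int(\phi_R^\pm)^2dz,\qquad D_\pm(R)=\int\phi\,\phi_R^\pm\,dz,
$$

so that $\Sigma'=2(D_+-D_-)$ and $D_\pm^2\le\Sigma W_\pm$. Let $T,A,P$ be the integrals of $D_-,\,RD_-,\,R^2D_-$ over $R>0$. Let $T_+,A_+,P_+$ be the same integrals for $D_+$. Integration by parts gives

$$
T_+\le T,\qquad \Sigma_{\max}\le2T,\qquad A-A_+=\tfrac12I,\qquad S=P-P_+\le P. \tag{4.3}
$$

Equation (3.2) becomes

$$
\frac{\mathcal E[h\phi_R^\pm]}{2\pi}=\int_0^\infty(R^2h'^2-h^2)\,W_\pm\frac{dR}{R}\ \pm\ 2m^2\int_0^\infty h^2D_\pm\frac{dR}{R^2}, \tag{4.4}
$$

and $\int\phi\,h\phi_R^\pm=2\pi\int_0^\infty hD_\pm R\,dR$.

*Step 1: $A\le c_mI$.* Take $\eta=\chi_\delta\,(R\phi_R^+-c_\delta\phi_R^-)$, with $c_\delta$ fixed by $\int\phi\eta=0$. Then $c_\delta\to P_+/A$ as $\delta\to0$. The two pieces are non-zero on disjoint sets, so there is no cross term in $\mathcal E[\eta]$. The cutoff errors vanish by (3.3) and the exponential decay. Lemma 1 and (4.4) give

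$$
2m^2T_+\ge\Big(\frac{P_+}{A}\Big)^2\left[\int W_-\frac{dR}{R}+2m^2\int D_-\frac{dR}{R^2}\right]. \tag{4.5}
$$

The Hölder and Cauchy–Schwarz inequalities give

$$
\int D_-\frac{dR}{R^2}\ge\frac{T^3}{A^2},\qquad
I\int W_-\frac{dR}{R}\ge\Big(\int D_-\frac{dR}{\sqrt R}\Big)^2\ge\frac{T^3}{A},\qquad
P_+\ge\frac{A_+^2}{T}.
$$

Insert these in (4.5) and set $x=A/I\ge\frac12$. Since $A_+/A=1-1/(2x)$,

$$
2m^2\ge\Big(1-\frac1{2x}\Big)^4(x+2m^2)\ge\Big(1-\frac2x\Big)(x+2m^2).
$$

Hence $x^2-2x-4m^2\le0$, which means $x\le c_m$.

*Step 2: $TP\le\frac{100}9A^2$.* Let $\langle\cdot\rangle$ be the mean with weight $W_-\,dR/R$, and $[\,\cdot\,]$ the mean with weight $RD_-\,dR$. Take $h$ with $|h|+R|h'|=O(R^{-1/2}+R)$. Use $\eta=\chi_\delta(h-c_\delta)\phi_R^-$, with $c_\delta\to[h]$ again fixed by the constraint. The last term of (4.4) is non-positive, and $W_-=O(R^2)$ near the axis. In the limit $\delta\to0$ we obtain

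$$
\big\langle(h-[h])^2\big\rangle\le\langle R^2h'^2\rangle. \tag{4.6}
$$

If $h>0$ and $R|h'|\le h$, expanding the square gives $[h]\le2\langle h\rangle$. Apply this to $h=R$, and to $h=\min(1/R,n)$ with $n\to\infty$:

$$
P/A\le2\langle R\rangle,\qquad T/A\le2\langle 1/R\rangle .
$$

Next take $h=\tau R^{1/2}-\tau^{-1}R^{-1/2}$, with $\tau>0$ chosen so that $[h]=0$. With $X=\tau^2\langle R\rangle+\tau^{-2}\langle1/R\rangle$, inequality (4.6) reads $X-2\le(X+2)/4$. Thus $X\le10/3$, and $\langle R\rangle\langle1/R\rangle\le X^2/4\le25/9$. This proves Step 2.

Finally, (4.3) and the two steps give $\Sigma_{\max}S\le2TP\le\frac{200}9c_m^2I^2$. ∎

## 5 Building rotation curves of a $Q$-ball

In linearised gravity, slow test particles move in the potential $\psi$ determined by the active mass density [16]:

$$
\Delta\psi=4\pi G\sigma,\qquad \sigma=\varepsilon+T_{ii}=4\omega^2\phi^2-2U. \tag{5.1}
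$$

We take $\psi\to0$ at infinity. The halo RC is $v^2(R)=R\,\partial_R\psi(R,0)$, and $v^2<0$ means an outward force.

Reference [4] uses $\varepsilon$ in place of $\sigma$. The two have the same integral, but they agree locally only if the stresses are negligible. For example, $\sigma$ vanishes on the axis when $m=1$, whereas $\varepsilon=|\nabla\Phi|^2$ does not.

The potential $U$ can be eliminated from $\psi$.

**Proposition 2.** *For every $Q$-ball, with $n=(x-y)/|x-y|$,*

$$
\psi(x)=-2G\int\frac{\omega^2\phi^2(y)+|n\cdot\nabla\Phi(y)|^2}{|x-y|}\,d^3y. \tag{5.2}
$$

*If $\psi_0$ is the Newtonian potential of the density $2\omega^2\phi^2$, then*

$$
2\psi_0\le\psi\le\psi_0<0. \tag{5.3}
$$

*Proof.* We have $\partial_i\partial_j|x-y|=(\delta_{ij}-n_in_j)/|x-y|$, and conservation of stress gives $\int T_{ij}\,\partial_i\partial_j|x-y|\,d^3y=0$. By (2.2), this reads

$$
\int\frac{|\nabla\Phi|^2+\mathcal L}{|x-y|}\,d^3y=\int\frac{|n\cdot\nabla\Phi|^2}{|x-y|}\,d^3y .
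$$

Since $\sigma=2\omega^2\phi^2+2(|\nabla\Phi|^2+\mathcal L)$, equation (5.2) follows, and with it $\psi\le\psi_0$. The other bound holds because $U\ge0$ implies $\sigma\le4\omega^2\phi^2$. ∎

For $m=0$ we have $v^2=GM(r)/r$, where $M$ is the integral of $\sigma$ over the ball of radius $r$. Let $M_0$ be the corresponding integral of $2\omega^2\phi^2$, and put $p=-\phi'$. By (2.1), the radial pressure $\Pi=p^2+\omega^2\phi^2-U$ obeys $\Pi'=-4p^2/r$, so $\Pi>0$ (see also [17]). Integrating $\sigma=2\omega^2\phi^2+2\Pi-2p^2$ by parts,

$$
M=M_0+\frac{8\pi}3\Big(\int_0^rp^2s^2ds+r^3\Pi\Big)\ge M_0. \tag{5.4}
$$

## 6 Results

### 6.1 Spinning $Q$-balls

Let $v_{\max}^2=\sup_Rv^2(R)$ and $\Gamma_m=25+5\ln c_m$. In particular, $\Gamma_1<31$.

**Theorem 1.** *For any admissible potential, frequency and winding number, a stable $Q$-ball satisfies*

$$
\int_0^\infty v^2\,\frac{dR}{R}=|\psi(0)|\le\Gamma_m\,v_{\max}^2. \tag{6.1}
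$$

*If $v^2\ge V^2>0$ on $a\le R\le b$, then*

$$
\ln\frac ba\le\frac52\,\Gamma_m\,\frac{v_{\max}^2}{V^2}. \tag{6.2}
$$

*Proof.* Measure $\psi$ and $v^2$ in units of $2G\omega^2$, so that $|\psi_0(0)|=d$. Write $\psi(R)$ for $\psi(R,0)$.

We first need a bound on averages. Let $k(y)$ be the mean of $1/|x-y|$ as $x$ ranges over the equatorial disk of radius $\varrho$. This mean is largest at $y=0$, so $k\le2/\varrho$.

Let $(R_y,z_y)$ be the cylindrical coordinates of $y$. If $R_y\ge\varrho$, then seen from the projection of $y$ on the plane, the disk subtends an angle at most $\pi\varrho/R_y$ and its chords are at most $2\varrho$ long. Hence $k\le2/R_y$, a bound that also holds for $R_y<\varrho$. Since $k\le1/|z_y|$ too, we get $k\le\sqrt5/|y|$. With (5.3) and $\int\phi^2=2\pi S$,

$$
\text{mean of }|\psi|\text{ over the disk}\ \le\ \min\Big(\frac{8\pi S}{\varrho},\ 2\sqrt5\,d\Big). \tag{6.3}
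$$

Next, Jensen's inequality in the azimuthal angle gives $|\psi_0(R)|\ge\int\phi^2/\sqrt{r^2+R^2}$. The function $1/r-1/\sqrt{r^2+R^2}$ decreases with $r$, so replacing $r$ by the cylindrical radius $s$ increases it. Therefore

$$
d-|\psi(R)|\le2\pi\Sigma_{\max}\int_0^\infty\Big(1-\frac{s}{\sqrt{s^2+R^2}}\Big)ds=2\pi\Sigma_{\max}R. \tag{6.4}
$$

Set $R_1=d/(28\pi\Sigma_{\max})$ and $R_2=112\pi S/d$. By (6.4), $|\psi|\ge13d/14$ on $[0,R_1]$. By (6.3), $|\psi(R_*)|\le d/14$ for some $R_*\le R_2$, and necessarily $R_*>R_1$. It follows that

$$
\frac67\,d\le\psi(R_*)-\psi(R_1)\le v_{\max}^2\ln\frac{R_2}{R_1}.
$$

By (4.1) and (4.2),

$$
\frac{R_2}{R_1}=\frac{3136\,\pi^2\Sigma_{\max}S}{d^2}\le196\,\pi^2\cdot\frac{200}9\,c_m^2<e^{10.67}c_m^2 .
$$

Thus $d\le\frac76(10.67+2\ln c_m)\,v_{\max}^2\le\frac12\Gamma_mv_{\max}^2$. Since $|\psi(0)|\le2d$, this proves (6.1).

For (6.2) we may assume $b\ge4a$. For $a\le R\le4a$,

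$$
V^2\ln\frac b{4a}\le\psi(b)-\psi(R)\le|\psi(R)|.
$$

Average over this annulus, which covers $15/16$ of the disk of radius $4a$. By (6.3),

$$
V^2\ln\frac{b}{4a}\le\frac{32\sqrt5}{15}\,d\le2.4\,\Gamma_mv_{\max}^2 .
$$

Since $\ln4<0.1\,\Gamma_m$ and $V\le v_{\max}$, inequality (6.2) follows. ∎

Oblateness also determines the sign of the force near the centre.

**Proposition 3.** *Consider a stable $Q$-ball with $m\ge1$, and suppose that $U'(\phi)\le4\omega^2\phi$ on the range of $\phi$. Then $v^2(R)<0$ for all small $R>0$. The hypothesis holds for $U_P$ and $U_A$ whenever $\omega\ge\mu/\sqrt2$.*

*Proof.* Under the hypothesis, $\sigma$ is a non-decreasing function of $\phi$. By Lemma 2 it is then non-decreasing towards the equator on each sphere. It vanishes on the axis, and it is not identically zero by (5.3), so it is non-constant on some spheres.

The function $3\cos^2\theta-1$ has zero mean on a sphere and strictly decreases towards the equator. Since $\sigma=O(r^2)$ at the origin,

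$$
\psi_{zz}(0)=-G\int\sigma\,\frac{3\cos^2\theta-1}{r^3}>0 .
$$

Also $\Delta\psi(0)=0$, so $\psi_{RR}(0)=-\frac12\psi_{zz}(0)<0$. This proves the first claim.

For the second it suffices to show that $U'\le2\mu^2\phi$. With $\vartheta=\phi/2\alpha$,

$$
U_A'=\frac{4\mu^2\alpha\sin\vartheta\cos\vartheta}{\sqrt{1-4B\sin^2\vartheta}}\le4\mu^2\alpha|\sin\vartheta|\le2\mu^2\phi .
$$

For $U_P$, equation (2.1) at the maximum of $\phi$ gives $1-3.6\phi^2+3\phi^4\le\omega^2<1$ there. Hence $\phi^2<1.2$ everywhere, and $U_P'\le2\phi$ on that range. ∎

The mean frequency fitted in [4] for $U_P$, $\omega\approx0.81\mu$, lies in the range of Proposition 3. The mean for $U_A$, $\omega\approx0.69\mu$, lies just below it.

### 6.2 Spherical $Q$-balls

For $m=0$ we can bound a plateau without any assumption on the curve outside it.

**Theorem 2.** *Consider a stable spherical $Q$-ball with any admissible potential, and suppose that $\max v^2\le\kappa\min v^2$ on $[a,b]$. Then $b/a$ is bounded by a number that depends only on $\kappa$. For $\kappa=1.21$, that is, a 10% variation of the speed,*

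$$
b/a<25 .
$$

*If in addition $U\ge0.9\,\omega^2\phi^2$ on the range of $\phi$ (weak binding), then $b/a<12$.*

*Proof.* Let $\lambda\le2$ be such that $U\ge(2-\lambda)\omega^2\phi^2$. We use $\lambda=2$ in general and $\lambda=1.1$ for weak binding. By (5.1) and (5.4), $M_0\le M$ and $M'\le\lambda M_0'$.

*Step 1: the stability inequality.* Fix $0<r_1<r_2$ and put

$$
\nu=\int_0^{r_1}p^2dr,\qquad
Y(r)=\int_r^\infty\phi\,p\,s^2ds=\tfrac12r^2\phi^2+\int_r^\infty\phi^2s\,ds,\qquad
J=\int_{r_1}^{r_2}\frac{Y^2\,dr}{r^2p^2}.
$$

Since $Lp=-2p/r^2$, a bounded Lipschitz function $h(r)$ satisfies

$$
\mathcal E[hp]=4\pi\int_0^\infty(r^2h'^2-2h^2)\,p^2dr,\qquad
\int\phi\,hp=4\pi\Big(h(0)Y(0)+\int_0^\infty h'Y\,dr\Big).
$$

Choose $h=1$ on $[0,r_1]$, $h'=-Y(0)Y/(Jr^2p^2)$ on $[r_1,r_2]$, and $h$ constant beyond $r_2$. The constraint holds, and $\int r^2h'^2p^2dr=Y(0)^2/J$. Lemma 1 therefore gives

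$$
2\nu J\le Y(0)^2. \tag{6.5}
$$

Now take $r_2<b$ and let $Z(r)=\int_r^b\phi^2s\,ds$. Removing the contribution of $s>b$ from both $Y(r)$ and $Y(0)$ lowers their ratio, because that ratio is at most 1. Hence

$$
\frac{Y(r)^2}{Y(0)^2}\ge\frac{(\frac12r^2\phi^2+Z)^2}{Z(0)^2}\ge\frac{2r^2\phi^2Z}{Z(0)^2}.
$$

So (6.5) implies $4\nu\int_{r_1}^{r_2}Z\phi^2p^{-2}dr\le Z(0)^2$. By Hölder's inequality and $\int_{r_1}^{r_2}(p/\phi)\,dr=\ln(\phi(r_1)/\phi(r_2))$,

$$
\frac{2\big(\int_{r_1}^{r_2}Z^{1/3}dr\big)^{3/2}}{\ln\big(\phi(r_1)/\phi(r_2)\big)}\le\frac{Z(0)}{\sqrt\nu}. \tag{6.6}
$$

*Step 2: consequences of flatness.* Inequality (6.6) is invariant under rescalings of $r$ and of $\phi$. We may therefore set $a=1$ and normalise so that $r\le M\le\kappa r$ on $[1,b]$ and $M_0=N(r):=\int_0^r\phi^2s^2ds$. With $N_1=N(1)$, we have on $[1,b]$

$$
\frac1\lambda\le N_1\le\kappa,\qquad N(r)\le\kappa r,\qquad N(b)-N(r)\ge\frac{b-\kappa r}{\lambda}.
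$$

Take $1<r_1<r_2<b/\kappa$. Since $\phi$ is decreasing, $\phi(r_1)^2\le3k^2$ and $\phi(r_2)^2\ge3\ell^2$, where

$$
k^2=\frac{\kappa r_1-1/\lambda}{r_1^3-1},\qquad \ell^2=\frac{b-\kappa r_2}{\lambda(b^3-r_2^3)}.
$$

Also $Z(r)\ge(b-\kappa r)/(\lambda b)$, and so

$$
\int_{r_1}^{r_2}Z^{1/3}dr\ge H:=\frac{3b}{4\kappa\lambda^{1/3}}\left[\Big(1-\frac{\kappa r_1}b\Big)^{4/3}-\Big(1-\frac{\kappa r_2}b\Big)^{4/3}\right].
$$

For $s\le1$, Cauchy–Schwarz gives $\phi(s)\le\phi(r_1)+\sqrt{\nu(r_1-s)}$. Taking the norm in $L^2([0,1],s^2ds)$,

$$
\sqrt{N_1}\le k+\sqrt{\nu\,(r_1/3-1/4)}. \tag{6.7}
$$

It remains to bound $Z(0)$. Using $\phi(1)^2\le3N_1$,

$$
\int_0^1\phi^2s\,ds=\tfrac12\phi(1)^2+\int_0^1\phi\,p\,s^2ds\le\tfrac32N_1+\sqrt{\nu N_1},
$$

$$
\int_1^b\phi^2s\,ds=\frac{N(b)}b-N_1+\int_1^b\frac{N}{s^2}\,ds\le\kappa(1+\ln b)-N_1 .
$$

Thus $Z(0)\le\kappa(1+\ln b)+\frac12N_1+\sqrt{\nu\kappa}$.

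Assume $k<\lambda^{-1/2}$. The quotient $[\kappa(1+\ln b)+N_1/2]/(\sqrt{N_1}-k)$ decreases with $N_1$ on $[1/\lambda,\kappa]$. Combining (6.6) and (6.7), we arrive at

$$
\frac{2H^{3/2}}{\ln(k/\ell)}\le\sqrt\kappa+\sqrt{\frac{r_1}3-\frac14}\ \frac{\kappa(1+\ln b)+1/(2\lambda)}{\lambda^{-1/2}-k}. \tag{6.8}
$$

*Step 3: evaluation.* For general $\kappa$, take $\lambda=2$, $r_1=4\sqrt\kappa$ and $r_2=b/(2\kappa)$. Then $k^2\le4/63<1/\lambda$. The left side of (6.8) grows like $b^{3/2}/\ln b$ and the right side like $\ln b$, so $b$ is bounded in terms of $\kappa$.

For $\kappa=1.21$, direct substitution gives:

| $\lambda$ | $b$ | $r_1$ | $r_2$ | $k$ | $\ell$ | $H$ | left side | right side |
|---|---|---|---|---|---|---|---|---|
| 2 | 25 | 4 | 16 | 0.2625 | 0.01564 | 7.54 | $>14.6$ | $<13.7$ |
| 1.1 | 12 | 2.5 | 8 | 0.3804 | 0.04165 | 4.09 | $>7.40$ | $<7.35$ |

Both rows violate (6.8). A longer plateau would contain one of the tabulated length, so the theorem follows. ∎

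### 6.3 The role of stability

The field equation alone places no such restriction on the RC. The proof uses the familiar device of reading off a potential from a prescribed profile.

**Theorem 3.** *Let $\rho>0$ be a smooth radial density on $(0,b]$ with $\rho'<0$ and finite mass, and let $v_\rho$ be its Newtonian RC. For any $0<a<b$ and $\delta>0$, there are an admissible potential and a spherical $Q$-ball with $|v^2/v_\rho^2-1|<\delta$ on $[a,b]$.*

*Proof.* Modify $\sqrt\rho$ near the origin and extend it beyond $b$, to obtain a smooth positive function $u$ with $u'<0$ for $r>0$. Arrange that $u=u_0-cr^2$ near the origin and $u=c'e^{-qr}/r$ for large $r$. The modification can be made so small that the enclosed masses of $u^2$ and $\rho$ agree on $[a,b]$ to any prescribed relative accuracy.

Since $u$ is monotone, $\Delta u=F(u)$ for some function $F$. It is smooth on $[0,u_0]$, constant near $u_0$, and equal to $q^2s$ near $s=0$. Hence $|F(s)|\le Cs$ for some $C$. For $\omega^2>C$, define

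$$
\phi=\frac{u}{\sqrt2\,\omega},\qquad f(s)=\frac{F(\sqrt2\,\omega s)}{\sqrt2\,\omega},\qquad U(s)=\omega^2s^2+2\int_0^sf(t)\,dt .
$$

Then $\phi$ solves (2.1), and $|U-\omega^2s^2|\le Cs^2$. So $U$ extends to an admissible potential with $\mu^2=\omega^2+q^2$. By (5.1), $|\sigma-u^2|\le Cu^2/\omega^2$. Taking $\omega$ large completes the proof. ∎

The choice $\rho\propto r^{-2}$ gives $Q$-balls with arbitrarily long and arbitrarily flat RCs. By Theorem 2, each of them has an exponentially growing mode once its 10% plateau spans a factor of 25.

### 6.4 Relation to observations

The theorems concern the halo contribution, with the baryons subtracted. They do not exclude acceptable fits over a short range of radii, such as many of those found in [4].

Mistele et al. [2] report approximately flat lensing curves from 50 kpc to 1 Mpc, a factor of 20. This exceeds the bound of 12 for weakly bound spherical $Q$-balls. However, those curves are stacked over many galaxies, their conservative range ends at 300 kpc, and lensing agrees with the circular speed only when stresses are negligible. We therefore claim no observational exclusion.

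## 7 Conclusions

We have studied whether a stable $Q$-ball can produce an extended flat RC when its potential is chosen freely. Without stability, any decreasing halo density can be imitated. With stability, the plateau is bounded independently of the potential and the frequency, both for spherical and for spinning solutions. In particular, no sequence of stable $Q$-balls of fixed winding number can have RCs that stay within a fixed fraction of their peak over an unbounded ratio of radii.

We also found that the RC must be computed from the active density (5.1). For spinning solutions this changes the source near the axis, and under the conditions of Proposition 3 the central force is outward. Fits that use the energy density should be repeated with (5.2).

The constants are not optimal. The spherical ones are comparable to observed radial ranges. For $m=1$, Theorem 1 limits the central escape speed from the halo to less than $8\,v_{\max}$, but the resulting bound on $b/a$ is far too large to constrain data. Reducing it is the main open problem. As in [4], we have considered only nodeless solutions and have neglected the effect of gravity on the field itself.
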